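\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Generators of orders two and three]{The Extended Mapping Class Group of
Large Genus Is Generated by Two Torsions of Orders Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $g\geq 64$ an element of order $2$ and an element of order $3$
generate the extended mapping class group $\Mod^{\pm}(S_g)$ of the closed
oriented surface of genus $g$. No smaller orders are possible. We also find all
pairs $(p,q)$ such that $\Mod^{\pm}(S_g)$, or $\Mod(S_g)$, is generated by two
elements of orders $p$ and $q$ for every sufficiently large $g$.
\end{abstract}

\maketitle

\section{Introduction}

Write $S_g$ for the closed connected oriented surface of genus $g$. The isotopy
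classes of all homeomorphisms of $S_g$ form the extended mapping class group
$\Mod^{\pm}(S_g)$. The classes that preserve the orientation form the mapping
class group $\Mod(S_g)$, a subgroup of index two.

Humphries \cite{Hu} generated $\Mod(S_g)$ by $2g+1$ Dehn twists, and Wajnryb
\cite{Wa} generated it by two elements. Korkmaz \cite{Ko1} showed that both
elements can have order $4g+2$. Y{\i}ld{\i}z \cite{Yi} lowered the common order
to $g$ for $g\geq 6$, and to $g/\gcd(g,k)$ for $g\geq 3k^2+4k+1$. For $g\geq7$
he also obtained the orders $g$ and $g'$, where $g'$ is the least divisor of $g$
greater than $2$. Orders independent of the genus have been achieved with three
generators: order $2$ by Korkmaz \cite{Ko3} for $g\geq 8$, order $3$ by Monden
\cite{Mo} for $g\geq3$, and any order $k\geq 6$ by Lanier \cite{La} for
$g\geq (k-1)^2+1$. Korkmaz \cite{Ko2} and Margalit \cite[Question 4.2]{Ma} asked
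for which $k$ two elements of order $k$ suffice.

For $\Mod^{\pm}(S_g)$, Stukow \cite{St} found a generating set of three
involutions. Du \cite{Du1} proved that for $g\geq5$ the group is generated by two
torsion elements, of orders $2$ and $4g+2$. Generating pairs of torsion elements
were later found for $g=3,4$ by Du \cite{Du2} and for $g=2$ by Harris \cite{Ha}.

In all the families of torsion generating pairs known to us, for either group,
at least one of the orders tends to infinity with $g$. We replace the order
$4g+2$ in Du's theorem by $3$.

\begin{theorem}\label{A}
For $g\geq 64$, the group $\Mod^{\pm}(S_g)$ is generated by an element of order
$2$ and an element of order $3$. In particular it is a quotient of
$\mathrm{PSL}_2(\mathbb Z)$. In the same range, $\Mod(S_g)$ is generated by two
elements of order $3$.
\end{theorem}

These orders are optimal, because two involutions generate a dihedral group. We
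do not claim that the bound on the genus is optimal. A second construction
treats all other orders in large genus.

\begin{theorem}\label{B}
Let $p,q\geq2$ be integers with $(p,q)\neq(2,2)$. There is a number $g_0(p,q)$
such that for every $g\geq g_0(p,q)$:
\begin{enumerate}
\item $\Mod(S_g)$ is generated by an element of order $p$ and an element of
order $q$;
\item $\Mod^{\pm}(S_g)$ is generated by an element of order $p$ and an element
of order $q$ if and only if $pq$ is even.
\end{enumerate}
\end{theorem}

So in large genus the answer to the question of Korkmaz and Margalit is: every
$k\geq3$.

\section{Preliminaries}

\textbf{Notations:}

(a) Maps are composed from right to left, and $[f,h]=fhf^{-1}h^{-1}$. A
homeomorphism and its mapping class have the same name.

(b) Curves are simple and closed, and $T_u$ is the right Dehn twist about $u$.
The twists about curves named $a_i,b_i,c_i$ in the model below are written
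$A_i,B_i,C_i$.

(c) Subsurfaces are compact and connected. If $\Sigma$ has boundary, the
elements of $\Mod(\Sigma)$ fix it pointwise.

(d) Given a subgroup $G\leq\Mod^{\pm}(S_g)$, a subsurface $\Sigma$ is
\emph{full} if $T_u\in G$ for every curve $u\subset\Sigma$. Equivalently, $G$
contains the image of $\Mod(\Sigma)$. Isotopies and elements of $G$ preserve
fullness. If the complement of a disc is full, then $\Mod(S_g)\leq G$.

We use the change of coordinates principle, the lantern relation and the
following facts; see \cite[Chapters 1, 3, 5]{FM}.

\begin{lemma}\label{basic}
We have $fT_uf^{-1}=T_{f(u)}^{\pm1}$, with the sign $+$ exactly when $f$
preserves the orientation. Twists about disjoint curves commute. If $u$ and $v$
cross once, then $T_uT_vT_u=T_vT_uT_v$ and $T_uT_v(u)=v$. If $\Sigma$ has genus
at least $3$, then $\Mod(\Sigma)$ is perfect.
\end{lemma}

A surface $\Sigma$ of genus $h\geq2$ with boundary components $d_0,\dots,d_r$ is
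a regular neighbourhood of a union of curves $u_0,\dots,u_r,v_1,\dots,v_{2h-1}$
of the following kind. The $v_j$ form a chain. The $u_i$ are pairwise disjoint,
cross $v_1$ once and miss the other $v_j$. For $1\leq i\leq r$, the curves
$u_{i-1},u_i,d_i$ bound a pair of pants missing $v_2,\dots,v_{2h-1}$.

\begin{theorem}[Humphries \cite{Hu}; Labru\`ere--Paris
{\cite[Proposition 2.10]{LP}}]\label{gens}
The group $\Mod(\Sigma)$ is generated by the twists about the $u_i$, the $v_j$,
the curves $d_1,\dots,d_r$, and one boundary component $w$ of a regular
neighbourhood of $u_0\cup v_1\cup v_2$.
\end{theorem}

For $r=0$ either component can serve as $w$, since the hyperelliptic involution
exchanges them. The next two lemmas enlarge a full subsurface. They are probably
known to experts, but we include proofs.

\begin{lemma}\label{band}
Let $\Sigma$ be full and of genus at least $2$. Let $c$ be a curve such that
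$T_c\in G$ and $c\cap\Sigma$ is a single nonseparating proper arc of $\Sigma$.
Then the union $\Sigma'$ of $\Sigma$ and a regular neighbourhood of $c$ is full.
\end{lemma}

\begin{proof}
The surface $\Sigma'$ is $\Sigma$ with one band attached. Let $\alpha$ be the
cocore of the band. A curve of $\Sigma'$ missing $\alpha$ is isotopic into
$\Sigma$, so its twist is in $G$. A nonseparating curve of $\Sigma'$ crossing
$\alpha$ once can be isotoped to agree with $c$ in the band and to meet $\Sigma$
in a nonseparating arc. It is then the image of $c$ under an element of
$\Mod(\Sigma)$, so its twist is in $G$ too. We show that these two kinds of
twists generate $\Mod(\Sigma')$.

Apply Theorem \ref{gens} to $\Sigma'$. Up to homeomorphism, the nonseparating
arc $\alpha$ is determined by whether its ends lie on one boundary component or
on two. In the first case we may take $\alpha$ to be a short arc crossing
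$v_{2h-1}$ once and missing all the other generating curves, and we are done.

In the second case $r\geq1$, and we may take $\alpha$ to be a short arc from
$d_r$ to $d_0$ crossing $u_r$ once. Only the generator $T_{d_r}$ remains. As
$h\geq2$, there is a four-holed sphere in $\Sigma'$ with connected complement
which has $d_r$ as one boundary curve and three nonseparating curves as the
others. The six curves other than $d_r$ in its lantern relation are
nonseparating, and some arc from $d_r$ to $d_0$ crosses each of them at most
once. After a change of coordinates this arc is $\alpha$. The lantern relation
now gives $T_{d_r}\in G$.
\end{proof}

\begin{lemma}\label{glue}
Let $\Sigma$ be full and of genus at least $2$, and let $N$ be a subsurface
meeting $\Sigma$ exactly in an arc of their boundaries. Let
$\Sigma_0\subset\Sigma$ be a subsurface of positive genus containing this arc.
If $\Sigma_0\cup N$ is full, then so is $\Sigma\cup N$.
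\end{lemma}

\begin{proof}
Up to isotopy, $\Sigma\cup N$ is the union of $\Sigma$ and disjoint bands in $N$
with feet on the arc. Close up the core of each band by an arc in $\Sigma_0$
which crosses some curve of $\Sigma_0$ exactly once. The resulting curves lie in
$\Sigma_0\cup N$, and Lemma \ref{band} applies to them one after another.
\end{proof}

\begin{lemma}\label{cap}
For $d\in\{0,1,2\}$ there are a surface $F$ of genus $d+1$ with one boundary
component, an orientation-preserving homeomorphism $e$ of $F$ of order $3$, and
curves $u_1,\dots,u_{2d+2}$ such that:
\begin{enumerate}
\item $F$ is the union of a boundary collar and a disc with $2d+2$ bands, and
$u_i$ consists of an arc in the disc and the core of the $i$-th band;
\item each $u_i$ with $i\geq2$ crosses some $u_j$ with $j<i$ exactly once;
\item $e(u_i)=u_{i+2}$ for $1\leq i\leq 2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
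For $d=0$, take a rotation of order $3$ of the hexagonal torus and remove an
invariant disc about a fixed point. Let $u_1,u_2$ be any two curves crossing
once.

For $d=1$, take the closed surface $w^2=z^6-1$ with
$e(z,w)=(\zeta^2z,w)$, where $\zeta=\exp(\pi\sqrt{-1}/3)$. Let $u_i$ be the
preimage of the arc of the unit circle from $\zeta^{i-1}$ to $\zeta^{i}$. The
four curves form a chain whose complement is a disc. Remove a small invariant
disc about the fixed point $(0,\sqrt{-1})$. The disc in (1) is a neighbourhood
of a maximal tree in $\bigcup u_i$.

For $d=2$, draw in a round disc the three diameters with an end at the angles
$0$, $2\pi/3$, $4\pi/3$, and three short chords cutting off these ends, so that
the picture is invariant under the rotation $e$ by $2\pi/3$. Join the ends of
each of the six chords by an untwisted band. Let $u_1$ come from a diameter and
$u_2$ from the short chord crossing it, and define the other curves by (3).
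With the diameters listed first, the intersection matrix modulo $2$ has the form
$\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$. It is invertible,
so the surface has genus $3$ and connected boundary. Add a collar.
\end{proof}

We now build the model of $S_g$ used for Theorem \ref{A}. Suppose that
\[
g=3L+1+10d,\qquad L\geq15,\quad d\in\{0,1,2\}.
\]
Every $g\geq64$ has this form. View the sphere as the cylinder
$(\mathbb R/3\mathbb Z)\times\mathbb R$, with coordinates $(\theta,t)$,
completed by two poles $t=\pm\infty$. To \emph{put a handle at} $(\theta,i)$,
remove the open discs of radius $0.01$ about $(\theta,i\pm\frac14)$ and glue
their boundaries by $t\mapsto 2i-t$. Put handles at the points
\[
\begin{array}{ll}
(j,\,i), & j\in\{0,1,2\},\ 1\leq i\leq L,\\
(j+k/10,\,i), & j\in\{0,1,2\},\ 1\leq k\leq d,\ 1\leq i\leq3,\\
(k/10,\,0), & 0\leq k\leq d.
\end{array}
\]
There are $3L+9d+(d+1)=g$ handles, so we obtain $S_g$. A region of the sphere
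will also denote the corresponding subsurface, with its handles. Set
\[
E=\{t\leq\tfrac12\},\qquad W=[-0.05,0.05]\times[-\tfrac13,L+\tfrac13],\qquad
I=[-0.05,0.25].
\]

The handles at the points $(j,i)$ form \emph{column} $j$. They are numbered
$0,\dots,L$ in column $0$, and $1,\dots,L$ in columns $1$ and $2$. In each
column, let $a_i$ be the glued circle of handle $i$. Let $b_i$ be the curve
given by the vertical segment between its two discs. Let $c_i$ bound a thin
neighbourhood, in the sphere, of the two discs at heights $i+\frac14$ and
$i+\frac34$ and the segment joining them. We say that $a_i,b_i$ \emph{involve}
handle $i$, and that $c_i$ involves handles $i$ and $i+1$. The curve $b_i$
crosses each of $a_i,c_{i-1},c_i$ once, and there are no other intersections.

Define $\sigma(\theta,t)=(\theta+1,t)$ for $t\geq\frac12$. To extend $\sigma$
over $E$, identify $E$ with the surface $F$ of Lemma \ref{cap}. By change of
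coordinates we can do this so that $W\cap E$ consists of the disc, the first two
bands, and a strip crossing the collar. After adjusting the identification near
the boundary, one of $e^{\pm1}$ agrees with $\sigma$ on $\partial E$, and we use
it as the extension. Then $\sigma$ is an orientation-preserving map of order $3$
with $\sigma(E)=E$.

Choose continuous functions $\lambda,\beta$ on $\mathbb R/3\mathbb Z$ as
follows. The function $\lambda$ has period $1$, satisfies $\lambda\geq4$, equals
$L+1$ on $[-0.05,0.05]$, and equals $4$ on $[0.07,0.25]$. The function $\beta$
has values in $[0,1]$, equals $1$ on $I$, and is supported in
$(-\frac14,\frac12)$. Define
\[
\tau(\theta,t)=(\theta,\ \lambda(\theta)-\beta(\theta)-t).
\]
This map permutes the handles and respects the gluings, so it is an
orientation-reversing involution of $S_g$. It acts on the handles of column $0$
by $i\mapsto L-i$, and on those of columns $1$ and $2$ by $i\mapsto L+1-i$. It
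permutes the curves of each type $a$, $b$, $c$ accordingly.

\section{The main result and the proof}

Put $n=\lfloor (L+1)/2\rfloor\geq8$ and $n'=L+1-n\in\{n,n+1\}$. Let $M$ be the
product of the twists about the disjoint curves in the set
\[
\{a_{n-4},\ c_{n-4},\ b_n,\ b_{n'},\ c_{n'+3},\ a_{n'+4}\}
\]
in column $1$. If $n=n'$, the twist $B_n$ is taken only once. These curves
involve only handles in the range $[4,L-3]$. The set is invariant under $\tau$,
so $\tau M\tau=M^{-1}$ and $M\tau$ has order $2$.

\begin{theorem}\label{main}
If $g=3L+1+10d$ with $L\geq15$ and $d\in\{0,1,2\}$, then
$\Mod^{\pm}(S_g)=\langle\sigma,M\tau\rangle$.
\end{theorem}

\begin{remark}
Theorem \ref{A} follows. Indeed, put $x=M\tau$. The orientation-preserving
elements are the words in $\sigma$ and $x$ with an even number of letters $x$,
so $\Mod(S_g)=\langle\sigma,x\sigma x\rangle$.
\end{remark}

\begin{remark}
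Some condition on the genus is needed. The group $\Mod(S_2)$ has abelianization
$\mathbb Z/10$, so it is not generated by elements of order $3$. By the argument
just given, both assertions of Theorem \ref{A} fail for $g=2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $x=M\tau$ and $G=\langle\sigma,x\rangle$. The argument has four steps.

Step 1. The class $J=(\sigma\tau\sigma)^6$ is supported in a set $R$ with
$R\cap\tau(R)=\emptyset$. Moreover, $R\cup\tau(R)$ misses all the curves
$a_i,b_i,c_i$ which involve only handles in the range $[2,L-2]$.

Step 2. The element $\kappa=B_{n-2}C_{n-3}^{-1}\,C_{n'+1}B_{n'+1}^{-1}$ of
column $0$ is in $G$.

Step 3. The subsurface $W$ is full, and $\tau\in G$.

Step 4. $G=\Mod^{\pm}(S_g)$.

\medskip
\emph{Proof of Step 1.}
Fix $\theta$ and write $\lambda=\lambda(\theta)$ and
$\beta_j=\beta(\theta+j)$. As long as all heights are at least $\frac12$, each
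application of $\sigma\tau\sigma$ adds $2$ to the first coordinate, and the
successive images of $(\theta,t)$ have heights
\[
\begin{array}{lll}
t_1=\lambda-t-\beta_1,\quad& t_2=t-\beta_0+\beta_1,\quad&
t_3=\lambda-t+\beta_0-\beta_1-\beta_2,\\
t_4=t-\beta_0+\beta_2,& t_5=\lambda-t-\beta_2,& t_6=t.
\end{array}
\]
These heights are all at least $\frac12$ if
$\frac12+\beta_0\leq t\leq\lambda-\frac12-\beta_1-\beta_2$. So $J$ fixes this
band pointwise, and it is supported in the two disjoint caps
\[
P^-=\{t\leq\tfrac12+\beta_0\},\qquad
P^+=\{t\geq\lambda-\tfrac12-\beta_1-\beta_2\}.
\]
The rectangle $Q=I\times[-\frac13,\frac43]$ lies in $P^-$ and contains all its
handles, so $P^-\setminus Q$ is an annulus. Hence the class $J$ has a
representative supported in $R=Q\cup P^+$. We have
\begin{align*}
\tau(Q)&=\{\theta\in I,\ \lambda-\tfrac73\leq t\leq\lambda-\tfrac23\},\\
\tau(P^+)&=\{t\leq\tfrac12-\beta_0+\beta_1+\beta_2\}.
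\end{align*}
As $\lambda\geq4$, the set $\tau(Q)$ misses $Q$. Over $I$ the set $\tau(P^+)$ is
given by $t\leq-\frac12$, so it misses $Q$, and therefore $P^+$ misses
$\tau(Q)$. Also $\tau(P^+)\subset\{t\leq\frac32\}$ and
$P^+\subset\{t\geq\frac52\}$. Thus $R\cap\tau(R)=\emptyset$. The same formulas
show that $R\cup\tau(R)$ misses the rectangles
$[j-0.05,j+0.05]\times(\frac32,L-\frac32)$, which contain the curves in
question.

\medskip
\emph{Proof of Step 2.}
Let $M^j_s$ be the copy of $M$ in column $j$ with all indices increased by $s$.
Thus $M=M^1_0$. Conjugation by $\sigma$ takes $M^j_s$ to $M^{j+1}_s$, with $j$
read modulo $3$. Conjugation by $\tau$ takes $M^0_s$ to $(M^0_{-s-1})^{-1}$, and
takes $M^j_s$ to $(M^j_{-s})^{-1}$ for $j=1,2$. Since
$\sigma x\sigma=M^2_0\,\sigma\tau\sigma$, the element
$\omega=(\sigma x\sigma)^6\in G$ satisfies
\begin{align*}
\omega&=M^2_0\,(M^1_{-1})^{-1}\,M^0_1\,(M^2_{-1})^{-1}\,M^1_0\,(M^0_0)^{-1}\,J,\\
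\tau\omega\tau&=(M^2_0)^{-1}\,M^1_1\,(M^0_{-2})^{-1}\,M^2_1\,(M^1_0)^{-1}\,
M^0_{-1}\,(\tau J\tau).
\end{align*}
All the twists here involve only handles in the range $[2,L-2]$. By Step 1, the
elements $J$ and $\tau J\tau$ commute with these twists and with each other.

The curves of $M^j_s$ do not cross those of $M^j_{s'}$ if $|s-s'|\leq2$. In
particular $M$ commutes with $\tau\omega\tau$. So
$\omega'=\tau\omega^{-1}\tau=x\omega^{-1}x$ is in $G$. The only crossings among
all the curves above occur between $M^0_1$ and $M^0_{-2}$, whose curves are
\begin{gather*}
\{a_{n-3},\ c_{n-3},\ b_{n+1},\ b_{n'+1},\ c_{n'+4},\ a_{n'+5}\},\\
\{a_{n-6},\ c_{n-6},\ b_{n-2},\ b_{n'-2},\ c_{n'+1},\ a_{n'+2}\}.
\end{gather*}
There are exactly two: $c_{n-3}$ crosses $b_{n-2}$, and $b_{n'+1}$ crosses
$c_{n'+1}$. Put $U=C_{n-3}B_{n'+1}$ and $V=B_{n-2}C_{n'+1}$. Then $\omega=UZ$
and $\omega'=VZ'$, where $Z$ and $Z'$ commute with $U$, with $V$ and with each
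other. Since $UVU=VUV$, we get
\[
\omega\,\omega'\,\omega\,(\omega')^{-1}\omega^{-2}=UVUV^{-1}U^{-2}=VU^{-1}=\kappa .
\]

\medskip
\emph{Proof of Step 3.}
Consider words in the letters $A_i,B_i,C_i$ which involve only the handles
$1,\dots,L$. Such a word can be read in any of the three columns, and the three
readings are conjugate by powers of $\sigma$. Let $H$ be the group of words
whose readings lie in $G$. We also regard $M$ as a word.

Let $w^*$ be obtained from $w$ by reflecting the handles by $i\mapsto L+1-i$ and
replacing each letter by its inverse. Conjugation by $x$ takes $w$ to $w^*$ in
column $2$, to $Mw^*M^{-1}$ in column $1$, and to $w^*$ with all indices lowered
by one in column $0$. Combining these operations, we see that $H$ is normalized
by $M$. We also see that $H$ is closed under shifting all indices, provided that
the result involves only the handles $1,\dots,L$.

Write $u\sim v$ if $T_uT_v^{-1}\in H$. This is an equivalence relation. We use
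the following rule.

\smallskip
$(*)$ \emph{Let $N$ be a product of twists about distinct disjoint curves which
normalizes $H$. Suppose that $u$ meets just one of these curves, $v$, and
crosses it once. If $T_uY\in H$ for some $Y$ commuting with $N$, then
$u\sim v$.}
\smallskip

Indeed, $H$ contains $[N^{\pm1},T_uY]=[T_v^{\pm1},T_u]$. The braid relation
gives $[T_v,T_u]=T_u^{-1}T_v$, and so
$[T_v,T_u][T_v^{-1},T_u]=T_vT_u^{-1}$.

If $n'=n$, lower the indices of $\kappa$ by $4$ and invert. This gives
\[
B_{n-3}\cdot(C_{n-3}^{-1}C_{n-7}B_{n-6}^{-1})\in H,
\]
and $(*)$ with $N=M$ yields $b_{n-3}\sim c_{n-4}$. If $n'=n+1$, lower the
indices of $\kappa$ by $3$. This gives
\[
C_{n-1}\cdot(B_{n-1}^{-1}B_{n-5}C_{n-6}^{-1})\in H,
\]
and $(*)$ yields $c_{n-1}\sim b_n$. In both cases, shifting gives
$c_i\sim b_{i+1}$ for all $i$.

Next apply $(*)$ with $N=M$ to $B_{n'+3}C_{n'+2}^{-1}$. We get
$b_{n'+3}\sim c_{n'+3}$. After shifting, all the curves $b_i$ and $c_i$ are
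equivalent. Therefore $N=MC_{n-4}^{-1}C_1$ normalizes $H$. Applying $(*)$ with
this $N$ to $B_{n-4}C_1^{-1}$ gives $b_{n-4}\sim a_{n-4}$. Shifting once more,
all the curves $a_i,b_i,c_i$ are equivalent.

Let $P$ be generated by the twists about these curves in column $0$. Let
$P_0\leq G$ be generated by the elements $T_uT_v^{-1}$, with $u,v$ among them.
Apply Theorem \ref{gens} to the chain $a_1,b_1,c_1,b_2,\dots,b_L$ and the curve
$a_2$. It shows that $P$ is the image of the mapping class group of a subsurface
of genus $L$, so $P$ is perfect. Any three of our curves $u,v,w$ are disjoint
from some $a_i$. Conjugating $T_uT_v^{-1}$ by $T_w^{\pm1}$ is then the same as
conjugating it by $(T_wA_i^{-1})^{\pm1}\in P_0$. So $P_0$ is normal in $P$. The
quotient is cyclic, hence trivial, and $P\leq G$.

Conjugating by $\sigma$ gives $M\in G$, and so $\tau\in G$. Conjugating
$A_L,B_L,C_{L-1}$ in column $0$ by $\tau$ gives $A_0,B_0,C_0\in G$. By Theorem
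\ref{gens}, $W$ is full.

\medskip
\emph{Proof of Step 4.}
The curves $u_1,u_2$ of Lemma \ref{cap} lie in $W$, and every $u_i$ is the image
of one of them under a power of $\sigma$. So all the $T_{u_i}$ are in $G$. Add
the bands numbered $3,\dots,2d+2$ to $W$ in order. At each stage, $u_i$ meets
the surface built so far in one arc. This arc is nonseparating by Lemma
\ref{cap}(2). By Lemma \ref{band} the final surface is full, and it is isotopic
to $W\cup E$.

Put $Y_i=I\times[i-\frac13,i+\frac13]$ for $0\leq i\leq3$. Since $Y_0\subset E$,
it is full. The element $\sigma\tau\sigma^{-1}\tau\in G$ acts on
$I\times[-\frac12,\frac52]$ by $(\theta,t)\mapsto(\theta,t+1)$. So every $Y_i$
is full. By Lemma \ref{glue}, applied with $\Sigma_0=W\cap Y_i$ for each $i$ in
turn, $W\cup Y_0\cup\dots\cup Y_3$ is full.

Put $N_j=(I+j)\times[\frac12,L+\frac13]$. The surface just obtained is isotopic
to $E\cup N_0$, because the two regions are nested discs of the sphere
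containing the same handles. Hence $E\cup N_j=\sigma^j(E\cup N_0)$ is full for
$j=0,1,2$. By Lemma \ref{glue} with $\Sigma_0=E$, the surface
$E\cup N_0\cup N_1\cup N_2$ is full. Its complement is a disc, so
$\Mod(S_g)\leq G$. Since $\tau\in G$ reverses the orientation,
$G=\Mod^{\pm}(S_g)$.
\end{proof}

\begin{remark}
Using a rotation together with a reflection multiplied by Dehn twists is the
idea of \cite{Du1}. The use of the elements $T_uT_v^{-1}$ follows
\cite{Ko1,Du1}, and their extraction by the braid relation follows
\cite{Ko3,Yi}. Step 1 is a surface version of a familiar fact about Houghton's
groups: the commutator of two shifts on three rays is a transposition.
\end{remark}

\section{The result for arbitrary orders and the proof}

Fix $p,q\geq2$ with $(p,q)\neq(2,2)$, and put $m=\mathrm{lcm}(p,q)\geq3$. By
Dirichlet's theorem there are arbitrarily large primes $\ell\equiv1\pmod m$. For
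such a prime, let $\Gamma$ be the group of maps $z\mapsto az+b$ of
$\mathbb F_\ell$ with $a^m=1$. It has order $\ell m$. Choose $\xi\in\Gamma$ of
order $p$ fixing $0$, and $\eta\in\Gamma$ of order $q$ fixing $1$. Then
$\rho=[\xi,\eta]$ is a nontrivial translation, and
$\Gamma=\langle\xi,\eta\rangle$.

Let $X$ be the connected graph with vertex set
$\Gamma/\langle\eta\rangle\sqcup\Gamma/\langle\xi\rangle$ and edge set $\Gamma$,
where the edge $e$ runs from $e\langle\eta\rangle$ to $e\langle\xi\rangle$. The
group $\Gamma$ acts on $X$ on the left. Cycles are embedded, and we identify a
subgraph with its set of edges.

\begin{lemma}\label{graph}
If $\ell$ is large enough, there are a connected subgraph
$\mathcal B\subset X$, a cycle $\mathcal C$ containing the edge $1$, and edges
$e_1=1,e_2,e_3$ such that:
\begin{enumerate}
\item $9|\mathcal B|^2<|\Gamma|$;
\item the cycle $e_i\mathcal C$ lies in $\mathcal B$ and contains no $e_j$ with
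$j\neq i$;
\item for each $\gamma\neq1$ in $\Gamma$, some cycle in $\mathcal B$ contains
exactly one of $e_1,e_2,e_3$ and none of $\gamma e_1,\gamma e_2,\gamma e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $p$ and $q$. The group $\Gamma$ is
metabelian and $\mathbb Z/p*\mathbb Z/q$ is not. So a fixed nontrivial element
of the second derived subgroup of the free product gives a closed path in $X$
without backtracking. Hence $X$ has a cycle $\mathcal C$ of bounded length, and
we translate it to contain the edge $1$.

Consider the translates of $\mathcal C$ which contain $1$. Their union is
$\Lambda=\mathcal C^{-1}\mathcal C$. Their intersection $K$ is a subgroup.
Indeed, if $s,s'\in K$ and $\mathcal C'$ is such a translate, then so is
$s^{-1}\mathcal C'$, and hence $ss'\in\mathcal C'$. For large $\ell$ we have
$|K|<\ell$. Then $K$ fixes a point $z_0\in\mathbb F_\ell$, the barycentre of an
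orbit.

For large $\ell$ there is an integer $1\leq k\leq3|\Lambda|^2+1$ such that none
of $\rho^k,\rho^{2k},\rho^{3k}$ lies in $\Lambda^{-1}\Lambda$. Put $e_2=\rho^k$
and $e_3=\rho^{3k}$. For every $\gamma$, no translate of $\Lambda$ contains two
of the edges $\gamma e_j$. The sets $e_i\Lambda$ lie within bounded distance of
the edge $1$, so they lie in a connected subgraph $\mathcal B$ of bounded size.
This gives (2), and (1) for large $\ell$.

Suppose that (3) fails for $\gamma$. For each $i$, every translate of
$\mathcal C$ through $e_i$ then contains some $\gamma e_j$. All these translates
lie in $e_i\Lambda$, so $j$ is the same for all of them. Thus
$\gamma e_j\in e_iK$ and $\gamma(e_jz_0)=e_iz_0$. So $\gamma$ permutes the three
points $e_iz_0$, which are affinely equivalent to $0,1,3$. The ratio
$(c-a)/(b-a)$ equals $3$ for $(a,b,c)=(0,1,3)$. For the other five orderings it
equals $\frac13,-2,-\frac12,\frac23,\frac32$, and none of these is $3$ when
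$\ell>7$. So $\gamma$ fixes the three points and $\gamma=1$, a contradiction.
\end{proof}

Fix such a prime $\ell$, and a homomorphism
$\varepsilon\colon\Gamma\to\{\pm1\}$. If $pq$ is even, then $m$ is even and
$\varepsilon$ can be chosen nontrivial.

\begin{lemma}\label{action}
For every sufficiently large $g$, there is an action of $\Gamma$ on $S_g$ in
which $\gamma$ preserves the orientation exactly when $\varepsilon(\gamma)=1$,
together with a subsurface $D$ and curves $w_1,\dots,w_N$ such that:
\begin{enumerate}
\item $D$ has genus at least $3$ and one boundary component, and the
\emph{blocks} $\gamma D$, $\gamma\in\Gamma$, are pairwise disjoint;
\item the curves $\gamma w_k$ are disjoint for distinct pairs $(\gamma,k)$, and
each of them meets at most three blocks;
\item for each $k$, some curve contained in a block crosses $w_k$ once and
misses all the other curves $\gamma w_j$;
\item the twists about the $\gamma w_k$ and about the curves contained in blocks
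generate $\Mod(S_g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a list $z_1,\dots,z_s$ of nontrivial elements of $\Gamma$ in which every
nontrivial element occurs. Let $D$ have genus $h$ and one boundary component.
Attach $s$ bands in order along $\partial D$, the two feet of each band being
adjacent. Give the $i$-th band a half twist exactly when $\varepsilon(z_i)=-1$.
Call the result $O$. Map $\pi_1(O)$ onto $\Gamma$ by killing $\pi_1(D)$ and
sending the loop over the $i$-th band to $z_i$. The corresponding regular cover
$\widetilde O$ is connected and orientable, and $\Gamma$ acts on it with
orientation character $\varepsilon$. Cap its boundary circles with discs and
extend the action. We obtain a closed surface $S$ in which the lifts of $D$ are
the blocks.

\emph{The genus.} We have
\[
\chi(S)=|\Gamma|(1-2h-s)+\sum_{b}|\Gamma|/o_b ,
\]
where $b$ runs over the boundary circles of $O$ and $o_b$ is the order of the
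monodromy of $b$. Each untwisted band gives a circle with monodromy $z_i$. There
is one more circle, with monodromy $\prod z_i^{\nu_i}$, where $\nu_i=1$ for an
untwisted band and $\nu_i=2$ for a twisted one.

Let $z\in\Gamma$ have order $r\in\{m,\ell\}$. Append to the list the pair
$z,z^{-1}$ if $\varepsilon(z)=1$, and the pair $z,z^{-2}$ if
$\varepsilon(z)=-1$. In the latter case $r=m\geq4$ is even, and $z^{-2}$ has
order $r/2>1$. In both cases the product $\prod z_i^{\nu_i}$ is unchanged, and
the genus of $S$ grows by $|\Gamma|-|\Gamma|/r$. So modulo $\ell m$ we can
change the genus by $-\ell$ or by $-m$. Since $\ell$ and $m$ are coprime,
finitely many lists realize all residues. Raising $h$ by one raises the genus by
$\ell m$. It therefore suffices to find the curves for a fixed list and all
large $h$.

\emph{The curves.} Let $Y$ be the graph whose vertices are the blocks and whose
edges are the lifted bands. It has no loops, and any two vertices are joined by
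at least two edges. List its cycles of length $2$ or $3$. Their number $N$ does
not depend on $h$. Each of them projects to a cyclic sequence of oriented bands
of $O$.

We realize these $N$ sequences by disjoint curves in $O$. In the bands use
disjoint parallel strands. It remains to join at most $3N$ pairs of points of
$\partial D$ by disjoint arcs in $D$. For $h\geq3N$, view $D$ as a disc with $h$
tubes, such that for each pair one tube has its feet next to the two points. Let
each arc run over its own tube. The resulting curves have trivial monodromy. Let
$w_k$ be the lift of the $k$-th curve which follows the $k$-th cycle. Then (1)
and (2) hold, and the lifted meridians of the tubes give (3). They also show
that $w_k$ meets each block on its cycle in one nonseparating arc.

\emph{Generation.} We use fullness with respect to the group generated in (4).
Start with the full subsurface $D$. For $\gamma\neq1$, choose a curve $w_k$
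following a cycle of length $2$ through $D$ and $\gamma D$, and add it by Lemma
\ref{band}. The block $\gamma D$ is a regular neighbourhood of a chain of $2h$
curves, the first of which crosses $w_k$ once while the others miss $w_k$. Add
these curves in order by Lemma \ref{band}. Each meets the surface built so far
in one arc, which the preceding curve crosses once. Up to isotopy we have added
$\gamma D$ and two bands. Do this for every $\gamma\neq1$.

Each remaining band lies on a cycle of length $2$ or $3$ whose other edges have
already been added. The corresponding $w_k$ meets the surface built so far in
one arc, which is nonseparating by (3). So Lemma \ref{band} adds the band. Hence
$\widetilde O$ is full. Every curve of $S$ is isotopic into $\widetilde O$, and
(4) follows.
\end{proof}

The group $\Gamma$ permutes the blocks freely, so it acts faithfully on
homology. We regard it as a subgroup of $\Mod^{\pm}(S_g)$.

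Let $P$ be the image of $\Mod(D)$ in $\Mod(S_g)$. It is perfect. In the notation
of Theorem \ref{gens} for $D$, put
\[
f_1=T_{u_0},\qquad f_2=T_w,\qquad f_3=T_{u_0}T_{v_1}\cdots T_{v_{2h-1}}.
\]
Conjugation by $f_3$ takes each twist of the chain $u_0,v_1,\dots,v_{2h-1}$,
except the last, to the next one. So $P=\langle f_1,f_2,f_3\rangle$. Moreover,
each $f_i$ normally generates $P$. For $f_1$ and $f_2$ this holds because all
nonseparating twists are conjugate. Killing $f_3$ identifies all the twists of
the chain with $f_1$, which commutes with $f_2$. So that quotient is abelian,
and hence trivial.

Put $\Omega=\mathcal B^{-1}\mathcal B\{e_1^{-1},e_2^{-1},e_3^{-1}\}$. For each
$k$, at most $3|\Omega|\leq9|\mathcal B|^2<|\Gamma|$ translates of $w_k$ meet a
block $\gamma D$ with $\gamma\in\Omega$. Replacing each $w_k$ by a translate, we
may assume that
\begin{equation}\label{far}
w_k\cap\gamma D=\emptyset\qquad\text{for all $k$ and all $\gamma\in\Omega$.}
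\end{equation}
Define
\[
\psi=\prod_{i=1}^3e_i^{-1}f_ie_i,\qquad T=\prod_{k=1}^NT_{w_k},\qquad
\varphi=T\psi .
\]

\begin{theorem}\label{general}
The elements $\varphi\xi\varphi^{-1}$ and $\eta$, of orders $p$ and $q$,
generate $\Mod(S_g)$ if $\varepsilon$ is trivial, and $\Mod^{\pm}(S_g)$
otherwise.
\end{theorem}

\begin{remark}
Theorem \ref{B} follows. The ``only if'' part holds because an element of odd
order preserves the orientation.
\end{remark}

\begin{proof}[Proof of Theorem \ref{general}]
Put $x=\varphi\xi\varphi^{-1}$ and $G=\langle x,\eta\rangle$. Label the edge $e$
of $X$ by $\varphi_e=e\varphi e^{-1}$. For an edge path $\pi$ starting at the
vertex $o=\langle\eta\rangle$, let $\Phi(\pi)$ be the product of its labels from
left to right, a label being inverted when its edge is traversed backwards.
Again there are four steps.

Step 1. If $\pi$ ends at $\gamma\langle\eta\rangle$, then
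$\Phi(\pi)\gamma\in G$.

Step 2. The block $D$ is full.

Step 3. Every $T_{w_k}$ is in $G$.

Step 4. $G=\Mod(S_g)\,\Gamma$.

\medskip
\emph{Proof of Step 1.}
Since $\eta\in G$, the assertion does not depend on the coset representative
$\gamma$. It holds for the constant path. Extending a path by an edge $\gamma$
and then by the reverse of an edge $\gamma\xi^j$ replaces $\Phi(\pi)\gamma$ by
\[
\Phi(\pi)\,\varphi_\gamma\,\varphi_{\gamma\xi^j}^{-1}\,\gamma\xi^j
=\Phi(\pi)\,\gamma\,x^j .
\]
The assertion follows by induction on the length.

\medskip
\emph{Proof of Step 2.}
Put $\Pi=\pi_1(\mathcal B,o)$. By Step 1, $\Phi$ defines a homomorphism
$\Pi\to G$. The label $\varphi_e$ is the product of the twists
$T_{ew_k}^{\pm1}$ and of a copy of $f_i$ in the block $ee_i^{-1}D$ for
$i=1,2,3$. By \eqref{far}, for $e,e'\in\mathcal B$ the curves $ew_k$ miss the
blocks $e'e_i^{-1}D$. So on $\Pi$ we have a factorization into homomorphisms
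with mutually commuting images,
\[
\Phi=\Theta\cdot\prod_{\gamma\in\Gamma}\Phi_\gamma .
\]
Here $\Theta$ collects the twists about the disjoint curves $ew_k$, so its image
is abelian. The homomorphism $\Phi_\gamma\colon\Pi\to\gamma P\gamma^{-1}$ reads
$\gamma f_i\gamma^{-1}$ on the edge $\gamma e_i$, for $i=1,2,3$, and reads $1$
on every other edge.

By Lemma \ref{graph}(2), the graph $\mathcal B$ stays connected when
$e_1,e_2,e_3$ are deleted. So each $f_i$ is a value of $\Phi_1$, and
$\Phi_1(\Pi)=P$. For $\gamma\neq1$, go from $o$ to the cycle of Lemma
\ref{graph}(3), once around it, and back the same way. This loop lies in
$\ker\Phi_\gamma$, and $\Phi_1$ sends it to a conjugate of some $f_i^{\pm1}$.
Since $f_i$ normally generates $P$, we get $\Phi_1(\ker\Phi_\gamma)=P$. Also
$\Phi_1(\ker\Theta)\supset[P,P]=P$.

If two normal subgroups of $\Pi$ map onto the perfect group $P$, then so does
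their commutator subgroup, and hence so does their intersection. Therefore
$\Phi_1$ maps $\ker\Theta\cap\bigcap_{\gamma\neq1}\ker\Phi_\gamma$ onto $P$. On
this subgroup $\Phi=\Phi_1$. So $P\leq G$.

\medskip
\emph{Proof of Step 3.}
Fix $k$, and let $v$ be the curve given by Lemma \ref{action}(3). Choose
$e\in\Gamma$ so that $u=e(v)$ lies in $D$. By Step 2, $T_u\in G$. Every label
other than those of $e_1,e_2,e_3,e$ fixes $u$.

By \eqref{far} we have $e^{-1}\notin\Omega$. It follows that
$e\notin\mathcal B$, and that the cycle $e\mathcal C$ contains no $e_i$. So each
of the four edges $e_1,e_2,e_3,e$ lies on a cycle missing the other three, and
$X$ stays connected when all four are deleted. Choose paths $\pi$ and $\pi'$
avoiding them, from $o$ to $e\langle\eta\rangle$ and to $e\langle\xi\rangle$
respectively. Then $\Phi(\pi)$ and $\Phi(\pi')$ fix $u$. By Step 1, the elements
$\Phi(\pi)e$ and $\Phi(\pi')\varphi_e^{-1}e$ are in $G$. Their inverses send $u$
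to $v$ and to $\varphi(v)=T_{w_k}(v)$ respectively. So the twists about these
two curves are in $G$. Since $T_v(T_{w_k}(v))=w_k$, we get $T_{w_k}\in G$.

\medskip
\emph{Proof of Step 4.}
By Step 3, $T\in G$. Hence $\psi\xi\psi^{-1}=T^{-1}xT\in G$. As $\psi$ preserves
every block, the elements $\psi\xi\psi^{-1}$ and $\eta$ generate a group which
permutes the blocks transitively. By Step 2, every block is full. Hence
$\psi\in G$, so $\xi\in G$ and $\Gamma\leq G$. By Step 3, $G$ now contains all
the twists $T_{\gamma w_k}$. Lemma \ref{action}(4) gives $\Mod(S_g)\leq G$.
Therefore $G=\Mod(S_g)\,\Gamma$, which proves the theorem.
\end{proof}

\begin{remark}
Perturbing generators which act by permutations, and then isolating elements of
small support, is a familiar strategy in work on $(2,3)$-generation; compare
Tamburini and Wilson \cite{TW} for automorphism groups of free groups. The genus
count in Lemma \ref{action} is of the kind made by Kulkarni \cite{Ku}. The end
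of Step 2 is the standard argument for subdirect products of perfect groups.
\end{remark}

\begin{thebibliography}{Du2}

\bibitem[Du1]{Du1} X. Du, \emph{The extended mapping class group can be
generated by two torsions}, arXiv:1607.04030.

\bibitem[Du2]{Du2} X. Du, \emph{The torsion generating set of the extended
mapping class groups in low genus cases}, Osaka J. Math. 58 (2021), 815--825.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[Ha]{Ha} R. Harris, \emph{Generating extended mapping class groups with
two periodic elements}, arXiv:2409.06350.

\bibitem[Hu]{Hu} S. Humphries, \emph{Generators for the mapping class group},
Lecture Notes in Math. 722, Springer, 1979, 44--47.

\bibitem[Ko1]{Ko1} M. Korkmaz, \emph{Generating the surface mapping class group
by two elements}, Trans. Amer. Math. Soc. 357 (2005), 3299--3310.

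\bibitem[Ko2]{Ko2} M. Korkmaz, \emph{Minimal generating sets for the mapping
class group of a surface}, Handbook of Teichm\"uller theory, Vol. III, European
Mathematical Society, 2012.

\bibitem[Ko3]{Ko3} M. Korkmaz, \emph{Mapping class group is generated by three
involutions}, Math. Res. Lett. 27 (2020), 1095--1108.

\bibitem[Ku]{Ku} R. Kulkarni, \emph{Symmetries of surfaces}, Topology 26 (1987),
195--203.

\bibitem[LP]{LP} C. Labru\`ere and L. Paris, \emph{Presentations for the
punctured mapping class groups in terms of Artin groups}, Algebr. Geom. Topol. 1
(2001), 73--114.

\bibitem[La]{La} J. Lanier, \emph{Generating mapping class groups with elements
of fixed finite order}, arXiv:1710.04680.

\bibitem[Ma]{Ma} D. Margalit, \emph{Problems, questions, and conjectures about
mapping class groups}, arXiv:1806.08773.

\bibitem[Mo]{Mo} N. Monden, \emph{Generating the mapping class group by torsion
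elements of small order}, arXiv:0911.5080.

\bibitem[St]{St} M. Stukow, \emph{The extended mapping class group is generated
by 3 symmetries}, C. R. Math. Acad. Sci. Paris 338 (2004), 403--406.

\bibitem[TW]{TW} M. C. Tamburini and J. S. Wilson, \emph{On the
$(2,3)$-generation of automorphism groups of free groups}, Bull. London Math.
Soc. 29 (1997), 43--48.

\bibitem[Wa]{Wa} B. Wajnryb, \emph{Mapping class group of a surface is generated
by two elements}, Topology 35 (1996), 377--383.

\bibitem[Yi]{Yi} O. Y{\i}ld{\i}z, \emph{Generating mapping class group by two
torsion elements}, arXiv:2003.05789.

\end{thebibliography}

\end{document}
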